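\documentclass[leqno,twoside,11pt]{amsart}
\usepackage{amssymb,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Elliptic shells of class $\mathcal C^{1,1}$]
{Matching of infinitesimal isometries\\ on elliptic surfaces of class $\mathcal C^{1,1}$\\ and the linear bending theory of thin shells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lewicka, Mora and Pakzad proved that, at energies of order $h^\beta$ with $2<\beta<4$, the $\Gamma$-limit of 3d nonlinear elasticity for an elliptic shell of thickness $h$ is the linear bending energy, provided that the mid-surface is a $\mathcal C^{4,\alpha}$ disk with $\mathcal C^{3,\alpha}$ boundary. We obtain the same conclusion, in the whole range of exponents, for every elliptic surface of class $\mathcal C^{1,1}$ with Lipschitz boundary and of any topology. The main step is to match each $W^{2,2}$ infinitesimal isometry with a deformation that is isometric to every order. We also show that at this regularity exact matching can fail, and that the bound $h^\beta$, $\beta>2$, cannot be replaced by $o(h^2)$.
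\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the passage from three-dimensional nonlinear elasticity to a theory of thin elliptic shells, for energies between the nonlinear bending regime and the von K\'arm\'an regime. The limiting theory was identified by Lewicka, Mora and Pakzad \cite{LMP}. Their lower bound holds on any mid-surface of class $\mathcal C^{1,1}$, whereas their upper bound requires a disk of class $\mathcal C^{4,\alpha}$. We show that ellipticity is the only hypothesis which the upper bound needs beyond those of the lower bound.

\medskip

Let $\Sigma$ be an oriented surface of class $\mathcal C^{1,1}$ embedded in $\R^3$. Throughout the paper:
\begin{equation}\label{S}
\begin{minipage}{11cm}
$S$ is a connected, relatively compact, open subset of $\Sigma$, whose boundary is Lipschitz and may be empty.
\end{minipage}
\end{equation}
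We write $\vec n$ for the unit normal, $P=\Id-\vec n\otimes\vec n$ for the tangential projection and $\Pi=\nabla\vec n$ for the shape operator, which is only bounded and measurable. We call $S$ \emph{elliptic} if, for some $c>0$:
\begin{equation}\label{ell}
\Pi(x)\eta\cdot\eta\geq c|\eta|^2\qquad\mbox{for a.e. } x\in S \mbox{ and all } \eta\in T_xS.
\end{equation}
Nothing is required of the curvature outside $S$. The gradient of a map $w:S\to\R^3$ is regarded as a $3\times3$ matrix vanishing on $\vec n$, and $\sym\nabla w$ is the symmetric part of $P\nabla w$. The \emph{metric defect} of a deformation $u$ of $S$ is:
$$D_u=P-(\nabla u)^T\nabla u.$$

For $0<h\leq h_0$, with $h_0$ small, consider the shell $S^h=\{x+t\vec n(x);\ x\in S,\ |t|<h/2\}$, its normal projection $\pi$ onto $S$, and the energy:
$$E^h(u)=\frac1h\int_{S^h}W(\nabla u),\qquad u\in W^{1,2}(S^h,\R^3).$$
The density $W:\R^{3\times3}\to[0,\infty]$ vanishes on $SO(3)$ and is $\mathcal C^2$ near $SO(3)$. It satisfies $W(RF)=W(F)$ for $R\in SO(3)$, and $W(F)\geq c\dist^2(F,SO(3))$. Given positive numbers $e^h$, we attach to deformations $u^h$ of $S^h$ the rescaled maps on $S^{h_0}$ and the scaled mean displacements:
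\begin{equation}\label{Vh}
y^h(x+t\vec n)=u^h\Big(x+\frac{th}{h_0}\vec n\Big),\qquad
V^h(x)=\frac{h}{\sqrt{e^h}}\fint_{-h_0/2}^{h_0/2}\big(y^h(x+t\vec n)-x\big)\,\mathrm dt.
\end{equation}

The space $\cV$ of \emph{infinitesimal isometries} consists of all $V\in W^{2,2}(S,\R^3)$ with $\sym\nabla V=0$. For such a field, $\nabla V=AP$ with a unique skew-symmetric $A\in W^{1,2}(S,\R^{3\times3})$. We call $V$ \emph{trivial} if $A$ is constant. The linear bending energy is:
$$I(V)=\frac1{24}\int_S\mathcal Q_2\big(x,(\nabla(A\vec n)-A\Pi)_{tan}\big)\,\mathrm dx,$$
where $\mathcal Q_3(F)=D^2W(\Id)(F,F)$, and $\mathcal Q_2(x,F_{tan})$ is the minimum of $\mathcal Q_3$ over all matrices with tangential minor $F_{tan}$.

The following compactness statement and lower bound are known under (\ref{S}) alone; see \cite[Section 3]{LMP1} and \cite[Theorem 1.3]{LMP}. Suppose that $e^h/h^2\to0$ and $E^h(u^h)\leq Ce^h$. After composing $u^h$ with rigid motions and passing to a subsequence, $y^h\to\pi$ in $W^{1,2}(S^{h_0})$, $V^h\to V$ in $W^{1,2}(S)$ for some $V\in\cV$, and:
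\begin{equation}\label{liminf}
\liminf_{h\to0}\frac1{e^h}E^h(u^h)\geq I(V).
\end{equation}

\medskip

Let $e^h=h^\beta$. The membrane theory of shells ($\beta=0$) was derived in \cite{LR}, the nonlinear bending theory ($\beta=2$) in \cite{FJMM}, and the theories with $\beta\geq4$ in \cite{LMP1}. For $2<\beta<4$, the optimality of (\ref{liminf}) depends on how closely $\id+\e V$ can be corrected to an isometry. For plates this leads to a nonlinear constraint on $V$ \cite{FJM}, and a general picture was proposed in \cite{LP}. For elliptic disks of class $\mathcal C^{4,\alpha}$ with $\mathcal C^{3,\alpha}$ boundary, it is proved in \cite{LMP} that $\cV\cap\mathcal C^{2,\alpha}$ is dense in $\cV$ and that its elements are velocities of families of exact isometries, so that (\ref{liminf}) is attained. The continuation of infinitesimal bendings of regular convex surfaces had also been studied by geometers \cite{Is,Kl}. The scheme of \cite{LMP} has since been carried over to classes of developable \cite{HLP}, hyperbolic \cite{Yao}, degenerate hyperbolic \cite{CY1} and mixed type \cite{CY2} surfaces, always with at least Lipschitz curvature. The linear strain equation was solved in \cite{HV} on simply connected $W^{2,\infty}$ surfaces carrying a positively curved $\mathcal C^{2,\alpha}$ metric.

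When $\Pi$ is merely bounded, the Schauder estimates behind the exact matching are lost. Our substitute is the following matching property.

\begin{theorem}\label{th_match}
Assume (\ref{S}) and (\ref{ell}). For every $V\in\cV$ there is a family $V_\e\in W^{2,2}\cap W^{1,\infty}(S,\R^3)$ such that, as $\e\to0$:
$$V_\e\to V\ \mbox{ in } W^{2,2}(S),\qquad \e\nabla V_\e\to0\ \mbox{ in } L^\infty(S),$$
and the maps $u_\e=\id+\e V_\e$ satisfy $\|D_{u_\e}\|_{L^2(S)}=\cO(\e^N)$ for every $N$.
\end{theorem}

The proof needs only a slight gain of integrability, which is supplied by a density result.

\begin{theorem}\label{th_density}
Assume (\ref{S}) and (\ref{ell}). There is $p>2$ such that $\cV\cap W^{2,p}(S,\R^3)$ is dense in $\cV$ for the $W^{2,2}$ norm.
\end{theorem}

Our main result is the upper bound. Together with (\ref{liminf}), it identifies $I$ as the $\Gamma$-limit of $E^h/e^h$.

\begin{theorem}\label{th_limsup}
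Assume (\ref{S}) and (\ref{ell}), and let $0<e^h\leq Ch^\beta$ for some $\beta>2$. For every $V\in\cV$ there are $u^h\in W^{1,2}(S^h,\R^3)$ such that, with the notation (\ref{Vh}):
\begin{itemize}
\item[(i)] $y^h\to\pi$ in $W^{1,2}(S^{h_0})$,
\item[(ii)] $V^h\to V$ in $W^{1,2}(S)$,
\item[(iii)] $E^h(u^h)/e^h\to I(V)$.
\end{itemize}
\end{theorem}

This removes from \cite[Theorem 1.4]{LMP} all the additional assumptions on the regularity of $S$, on its boundary and on its topology. It is natural to ask whether $D_{u_\e}$ can be made to vanish in Theorem \ref{th_match}, and whether Theorem \ref{th_limsup} extends, as (\ref{liminf}) does, to all $e^h=o(h^2)$. Both answers are negative.

\begin{theorem}\label{th_rigid}
There is a graph $S$ over the unit disk, satisfying (\ref{S}) and (\ref{ell}), with the following properties.
\begin{itemize}
\item[(i)] The space $\cV$ has infinite dimension, but every $u\in W^{2,2}(S,\R^3)$ with $D_u=0$ is the restriction of an isometry of $\R^3$.
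\item[(ii)] For a suitable scaling $e^h=o(h^2)$, the conditions $E^h(u^h)\leq Ce^h$ and $V^h\to V$ in $L^2(S)$ imply that $V$ is a trivial infinitesimal isometry.
\end{itemize}
\end{theorem}

In section \ref{sec_linear} we solve the linear strain equation in $W^{2,p}$ for some $p>2$. In section \ref{sec_short} we correct $\id+\e V$ to a strictly short map whose defect is essentially confined to a set of area $\e^{2+\theta}$, with $\theta>0$. On that set we give up convexity and remove the defect by repeatedly folding the surface (section \ref{sec_fold}). The bending energy of the folds exceeds the area of the set only by an arbitrarily small power of $1/\e$, so it is $o(\e^2)$ and does not affect the limit (sections \ref{sec_match} and \ref{sec_recovery}). Section \ref{sec_rigid} contains the counterexample.

Several tools are adapted from other work. Truncation along a level set of a maximal function is the method of \cite{AF}, and it is used for plates in \cite{FJM}. The improvement of short maps by stages is due to Nash and Kuiper \cite{Na,Ku}. Our folding pattern is a variant of that of Burago and Zalgaller \cite{BZ}, on a mesh obtained by the perturbation idea of \cite{BDG}. Conti and Maggi \cite{CM} used smoothed origami to bound the energy of crumpled sheets. The counterexample relies on iterated laminates, in the spirit of \cite{Fa}, and is motivated by Wang's singular solutions of the Monge--Amp\`ere equation \cite{Wa}.

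\section{The linear strain equation: a proof of Theorem \ref{th_density}}\label{sec_linear}

Cover $\bar S$ by finitely many open sets $U_i\subset\Sigma$, each of which is, in suitable Cartesian coordinates, the graph of a function $f\in W^{2,\infty}(O_i)$ over a rectangle $O_i$. The set $S\cap U_i$ lies over a domain $\Omega_i$. We arrange that $\Omega_i$ is either $O_i$ or one of the two parts into which a Lipschitz graph cuts $O_i$, and that $\nabla^2f\geq c\,\Id$ a.e. in $\Omega_i$.

For a symmetric tensor field $B$, written in one of these charts, put:
$$\cc B=\partial_{22}B_{11}-2\partial_{12}B_{12}+\partial_{11}B_{22}.$$
Let $\cY^q$ be the Banach space of symmetric tensor fields on $S$ with finite norm:
$$\|B\|_{\cY^q}=\sum_i\big(\|B\|_{W^{1,q}(\Omega_i)}+\|\cc B\|_{L^q(\Omega_i)}\big).$$
With $\odot$ denoting the symmetrized tensor product, we have:
\begin{gather*}
\cc(\nabla\phi\odot\nabla\psi)=-\cof\nabla^2\phi:\nabla^2\psi,\\
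\cc(\phi B)=\phi\cc B+2\nabla\phi\cdot\mathrm{div}\cof B+\nabla^2\phi:\cof B.
\end{gather*}
Hence, whenever $\{i,j,k\}=\{1,2,3\}$:
\begin{equation}\label{product}
\|\phi_1\,\mathrm d\phi_2\odot\mathrm d\phi_3\|_{\cY^q}\leq C\|\phi_i\|_{W^{2,q}}\|\phi_j\|_{W^{2,\infty}}\|\phi_k\|_{W^{2,\infty}}.
\end{equation}
In particular $\sym\nabla$ maps $W^{2,q}(S,\R^3)$ boundedly into $\cY^q$. In a chart, with $w=(w',w_3)$:
\begin{equation}\label{strain}
\sym\nabla w=\sym\nabla w'+\nabla f\odot\nabla w_3,\qquad \cc(\sym\nabla w)=-\mathcal Lw_3,
\end{equation}
where $\mathcal Lv=\cof\nabla^2f:\nabla^2v$.

\begin{theorem}\label{th_linear}
Assume (\ref{S}), (\ref{ell}) and $\partial S\neq\emptyset$. There are $p>2$ and a linear operator $\cT$, bounded from $\cY^q$ to $W^{2,q}(S,\R^3)$ for both $q=2$ and $q=p$, such that $\sym\nabla(\cT B)=B$.
\end{theorem}

\begin{proof}
{\bf 1.} We first solve the equation in one chart, by the classical argument of \cite{Ca}. Extend $a=\cof\nabla^2f$ by $\Id$ from $\Omega_i$ to a disk, and let $\mu=\tr a/|a|^2$. Then:
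$$|\Id-\mu a|^2=1-2\det a/|a|^2\leq1-c.$$
With Dirichlet conditions on the disk, $\nabla^2\Delta^{-1}$ has norm at most $1$ in $L^2$. By interpolation, its norm in $L^q$ is at most $1+o(1)$ as $q\downarrow2$. A Neumann series therefore inverts $a:\nabla^2$ from $W^{2,q}\cap W_0^{1,q}$ onto $L^q$, for $q=2$ and for some $q=p>2$.

Given $B\in\cY^q$, we thus obtain $w_3$ with $\mathcal Lw_3=-\cc B$ in $\Omega_i$. The field $B-\nabla f\odot\nabla w_3$ belongs to $W^{1,q}(\Omega_i)$ and is annihilated by $\cc$. By Saint-Venant's theorem it equals $\sym\nabla w'$ with $w'\in W^{2,q}(\Omega_i)$. After normalizing $w'$, we have a field $w_i\in W^{2,q}(S\cap U_i,\R^3)$, depending linearly and boundedly on $B$, with $\sym\nabla w_i=B$ in $S\cap U_i$.

\medskip

{\bf 2.} Let $\{\zeta_i\}$ be a $\mathcal C^{1,1}$ partition of unity on $\bar S$, subordinate to $\{U_i\}$, and let $\cT_0B=\sum\zeta_iw_i$. Then $\sym\nabla(\cT_0B)=B+KB$, where $KB=\sum\nabla\zeta_i\odot Pw_i$. In any fixed chart, (\ref{strain}) gives:
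$$\cc(KB)=-\sum_i\big(\mathcal L(\zeta_iw_{i,3})-\zeta_i\mathcal Lw_{i,3}\big),$$
and this expression contains no second derivatives of $w_i$. Hence $\|KB\|_{\cY^p}\leq C\sum\|w_i\|_{W^{1,p}}$, so that $K:\cY^2\to\cY^p$ is compact.

\medskip

{\bf 3.} We claim that the strains of $W^{2,2}$ fields are dense in $\cY^2$. Let $\ell\in(\cY^2)^*$ vanish on them. Restricting test fields to $S$, we obtain from $\ell$ a symmetric matrix valued distribution $\sigma$ on $O_i$. It is supported in $\bar\Omega_i$, and it belongs to $W^{-2,2}_{loc}$ by (\ref{product}). Testing with strains of fields $(w',0)$ gives $\mathrm{div}\,\sigma=0$. Thus $\sigma=\cof\nabla^2\phi$, where $\phi$ is determined up to an affine function, and $\phi\in L^2_{loc}$ because $\Delta\phi=\tr\sigma$. For test fields we then have:
\begin{equation}\label{repr}
\ell(B)=\int_{O_i}\phi\,\cc B.
\end{equation}
By (\ref{product}), smoothing first $w$ and then $f$, this formula extends to $B=\zeta\sym\nabla w$ with $\zeta\in\mathcal C_c^\infty(O_i)$ and $w\in W^{2,2}(O_i,\R^3)$. By step 1 and Sobolev extension, every element of $\cY^2$ vanishing outside a compact subset of $U_i$ has this form.

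Taking $w=(0,w_3)$ with compact support, we get $\cc(\phi\nabla^2f)=0$. Hence $\phi\nabla^2f=\sym\nabla X$ for some $X\in W^{1,2}_{loc}(O_i,\R^2)$. Suppose now that $\sigma$ vanishes on a nonempty connected open set containing $O_i\setminus\bar\Omega_i$. We may normalize first $\phi$ and then $X$ to vanish on that set. Since $\nabla^2f$ is uniformly positive a.e. where $\phi\neq0$, we have $|\nabla X|^2\leq C\det\nabla X$ a.e., that is, $X$ is quasiregular. A nonconstant quasiregular map has isolated zeros, by Sto\"ilow's factorization \cite{AIM}. Therefore $X=0$ and $\phi=0$, and $\ell$ annihilates all fields supported in $U_i$.

This argument applies at once to the boundary charts. It then applies to every chart overlapping in $S$ with one already treated. As $S$ is connected, $\ell(B)=\sum\ell(\zeta_iB)=0$ for all $B$, which proves the claim.

\medskip

{\bf 4.} The space $\cY^2$ has an equivalent Hilbert norm, and by step 3 the strains of $W^{2,p}$ fields are dense in it. Since $K$ is compact, there is a bounded operator $\cT_1:\cY^2\to W^{2,p}(S,\R^3)$ of finite rank for which $K_1=K-\sym\nabla\cT_1$ has norm less than $1$ on $\cY^2$. Define:
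$$\cT=(\cT_0-\cT_1)(\Id+K_1)^{-1}.$$
This is a right inverse of $\sym\nabla$, bounded for $q=2$. It is also bounded for $q=p$, because $(\Id+K_1)^{-1}=\Id-K_1(\Id+K_1)^{-1}$ and $K_1$ maps $\cY^2$ boundedly into $\cY^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_density}]
If $\partial S\neq\emptyset$, take $w_n\in W^{2,p}$ converging to $V\in\cV$ in $W^{2,2}$. The fields $w_n-\cT(\sym\nabla w_n)$ belong to $\cV\cap W^{2,p}$ and converge to $V$.

If $\partial S=\emptyset$, every $V\in\cV$ is trivial. We check that Blaschke's proof (see \cite{Sp}) works at the present regularity. The surface bounds a locally convex, hence convex, body, so we may assume that $x\cdot\vec n>0$ on $S$. Write $\mathrm dV=\omega\times\mathrm dx$ with $\omega\in W^{1,2}$. Then $\partial_1\omega\times\partial_2x=\partial_2\omega\times\partial_1x$, and in particular the vectors $\partial_j\omega$ are tangent. Define $J$ by $\partial_1\omega\times\partial_2\omega=J\,\partial_1x\times\partial_2x$. Stokes' formula for $x\cdot(\omega\times\mathrm d\omega)$, justified by approximating $\omega$ in $W^{1,2}$, yields $\int_S(x\cdot\vec n)J=0$. In a chart, $(\omega_1,\omega_2)=(\partial_2V_3,-\partial_1V_3)$ and $\mathcal LV_3=0$, so that $J=\det\nabla^2V_3\leq-c|\nabla^2V_3|^2$. Hence $\nabla^2V_3=0$, and $\omega$ is constant.
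\end{proof}

\section{Short deformations with a concentrated defect}\label{sec_short}

We shall use some standard consequences of (\ref{S}). Any $x,y\in\bar S$ are joined in $\bar S$ by a path of length at most $C|x-y|$. For $x\in\bar S$ and small $t$, the set $S\cap B(x,t)$ has area comparable to $t^2$. It is contained in a subset of $S\cap B(x,Ct)$ whose projection to $T_x\Sigma$ is star-shaped with respect to a disk of radius $ct$. On such a \emph{patch}, the inequalities of Korn and Morrey hold with uniform scaled constants.

Let $\mathcal M$ be the maximal operator on $S$, and fix $2<q<p$. For $w\in W^{2,p}(S,\R^3)$, the function $g_w=C(\mathcal M|\nabla^2w|^q)^{1/q}$ then satisfies:
\begin{equation}\label{maximal}
|\nabla w(x)-\nabla w(y)|\leq g_w(x)|x-y|,\qquad\|g_w\|_{L^p}\leq C\|w\|_{W^{2,p}}.
\end{equation}
With $p$ as in Theorem \ref{th_linear}, define $\theta\in(0,1/4)$ by:
$$p(1-4\theta)=2+\theta.$$

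\begin{lemma}\label{lem_short}
Assume (\ref{S}), (\ref{ell}) and $\partial S\neq\emptyset$. Let $V\in\cV\cap W^{2,p}$ and $0<\gamma<1$. For each small $\e>0$ there are $w\in W^{2,p}(S,\R^3)$ and a $1$-Lipschitz function $s:\bar S\to(0,\e]$ such that, with $u=\id+\e w$:
\begin{gather}
\|w-V\|_{W^{2,p}}\leq C\e^\theta,\qquad\int_Ss^\gamma\leq C\e^{2+\theta},\label{short1}\\
|D_u-s^2P|\leq C\e^\theta s^2,\qquad|\nabla u(x)-\nabla u(y)|\leq C\big(|x-y|+\e^\theta s(x)\big).\label{short2}
\end{gather}
The constant $C$ is independent of $\e$.
\end{lemma}

\begin{proof}
{\bf 1.} Put $\lambda=\e^{4\theta-1}$ and $\rho_0=\e^{3/\gamma}$. The ball $\mathcal K=\{w;\ \|w-V\|_{W^{2,p}}\leq1\}$ is a compact convex subset of $\mathcal C^1(\bar S,\R^3)$. For $w\in\mathcal K$ define:
$$\rho(x)=\max\Big\{\rho_0,\ \max_{y,z\in\bar S}\Big(\frac{|\nabla w(y)-\nabla w(z)|}{\lambda}-|x-y|-|x-z|\Big)\Big\}.$$
This function is $2$-Lipschitz, depends continuously on $w\in\mathcal C^1$, and satisfies:
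\begin{equation}\label{osc}
|\nabla w(y)-\nabla w(z)|\leq\lambda\big(\rho(x)+|x-y|+|x-z|\big).
\end{equation}
By (\ref{maximal}), the set $E=\{\rho>\rho_0\}$ is contained in $\{g_w>\lambda\}$. Using also the Lipschitz bound on $\rho$, we obtain:
\begin{equation}\label{bad}
|E|\leq C\lambda^{-p}=C\e^{2+\theta},\qquad\rho\leq\rho_0+C|E|^{1/2}\leq C\e.
\end{equation}

\medskip

{\bf 2.} Take $0\leq\varphi\in\mathcal C_c^\infty(B(0,1/4))$ equal to $1$ near $0\in\R^3$. Let $k(x,y)$ be the function $\varphi((x-y)/\rho(y))$ divided by its integral over $y\in S$. It is smooth in $x$ in a neighborhood of $\bar S$ in $\R^3$. For $x\in\bar S$ it vanishes unless $|x-y|\leq\rho(x)$ and $\rho(y)$ is comparable to $\rho(x)$, and $|\nabla_x^jk|\leq C\rho(x)^{-2-j}$. Set:
$$\tilde w(x)=\int_Sk(x,y)\big(w(y)+\nabla w(y)(x-y)\big)\,\mathrm dy,\qquad\psi(x)=\int_Sk(x,y)\rho(y)^2\,\mathrm dy.$$
Let $g=\min\{\lambda,g_w\}$. By (\ref{maximal}) and (\ref{osc}), the oscillation of $\nabla w$ on $S\cap B(x,C\rho(x))$ is at most $Cg(x)\rho(x)$. Subtracting under the integral the first order Taylor polynomial of $w$ at a given point, we find at that point:
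$$|\tilde w-w|\leq Cg\rho^2,\qquad|\nabla\tilde w-\nabla w|\leq Cg\rho,\qquad|\nabla^2\tilde w|\leq C(1+g).$$
Thus $\|\tilde w\|_{W^{2,\infty}}\leq C\lambda$ and $\|\tilde w\|_{W^{2,p}}\leq C$.

Further, $\psi$ is comparable to $\rho^2$ and $|\nabla\psi|\leq C\rho$. Since $0\leq\rho^2-\rho_0^2\leq\rho^2\mathbf 1_E$, the function $\psi-\rho_0^2$ and its first two derivatives are bounded by $C\mathcal M\mathbf 1_E$. By (\ref{bad}), $\|\psi\|_{W^{2,p}}\leq C/\lambda$.

\medskip

{\bf 3.} Write $Q(w,z)=\sym((\nabla w)^T\nabla z)$ and define:
$$\mathcal G(w)=V-\frac12\cT\Big(2\e Q(w,\tilde w)-\e Q(\tilde w,\tilde w)+\e^{6\theta-1}\psi P\Big).$$
By (\ref{product}) and step 2:
$$\|\mathcal G(w)-V\|_{W^{2,p}}\leq C\big(\e\lambda+\e^{6\theta-1}/\lambda\big)\leq C\e^{2\theta},$$
so $\mathcal G$ maps $\mathcal K$ to itself. If $w_n\to w$ in $\mathcal K$ for the $\mathcal C^1$ norm, then the arguments of $\cT$ converge uniformly and stay bounded in $\cY^p$. They therefore converge weakly in $\cY^p$, and $\mathcal G(w_n)\to\mathcal G(w)$ in $\mathcal C^1$. Schauder's theorem provides a fixed point $w$.

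For this $w$, put $s=\e^{3\theta}\sqrt\psi$. Then:
$$D_u=-2\e\sym\nabla w-\e^2Q(w,w)=s^2P-\e^2Q(w-\tilde w,w-\tilde w).$$
As $\e\lambda\rho\leq C\e^\theta s$, the bounds (\ref{short2}) follow from step 2 and (\ref{osc}). Finally, $|\nabla s|\leq C\e^{3\theta}$, $s\leq C\e^{1+3\theta}$ and $\int_Ss^\gamma\leq|E|+C\rho_0^\gamma\leq C\e^{2+\theta}$.
\end{proof}

\section{Reducing the defect by folding}\label{sec_fold}

Ellipticity plays no role in this section. Let $\Lambda,M\geq1$ and $0<\tau<1$. A Lipschitz map $u:S\to\R^3$ and a positive $\Lambda M$-Lipschitz function $s$ on $\bar S$ form a \emph{$(\Lambda,M,\tau)$-admissible pair} if, outside a null set:
\begin{equation}\label{adm1}
\Lambda^{-1}s^2P\leq D_u\leq\Lambda s^2P,
\end{equation}
and, whenever $M|x-y|<s(x)$:
\begin{equation}\label{adm2}
|\nabla u(x)-\nabla u(y)|+\frac{|D_u(x)-D_u(y)|}{s(x)}\leq\Lambda\big(M|x-y|+\tau s(x)\big).
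\end{equation}
Thus $s^2$ is the size of the defect, and $M$ plays the part of a curvature bound. The point of the next lemma is that $M^2\int s^\gamma$ grows only by a factor independent of $\tau$.

\begin{lemma}\label{lem_fold}
Assume (\ref{S}), and let $0<\gamma<1$, $m>4/\gamma$ and $\Lambda\geq1$. There are $\Lambda'\geq1$ and $\tau_0>0$ with the following property. If $\tau<\tau_0$, $M\geq\tau^{-m}$, and $(u,s)$ is $(\Lambda,M,\tau)$-admissible with $s\leq\tau^m$, then there is a $(\Lambda',M/\tau,\tau)$-admissible pair $(\hat u,\hat s)$ such that:
\begin{equation}\label{fold}
\frac{\tau^{m/2}}{\Lambda'}s\leq\hat s\leq s,\qquad|\hat u-u|+|\nabla\hat u-\nabla u|\leq\Lambda's,\qquad\int_S\hat s^\gamma\leq\Lambda'\tau^2\int_Ss^\gamma.
\end{equation}
\end{lemma}

\begin{proof}
In steps 1--4 we replace $u$ by a piecewise affine map which is isometric up to a very small error. In step 5 we round its edges, and in steps 6 and 7 we restore strict shortness.

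The function $r=s/M$ is $\Lambda$-Lipschitz and $r\leq\tau^ms$. We call a quantity \emph{negligible} if it is $\cO(\tau^{2m}s^2)$, and a Lipschitz map negligible if its gradient is. In particular $r^2$ and $s^4$ are negligible. Taking limits along sequences outside the null set, we assign values to $\nabla u$ on all of $\bar S$ so that (\ref{adm1}) and (\ref{adm2}) hold everywhere. A small parameter $\kappa$ will be fixed in step 4, and always $\tau\leq\kappa$. Constants may depend on $S,\Lambda,m,\gamma$, and they may depend on $\kappa$ only after it has been fixed.

\medskip

{\bf 1.} \emph{Local coordinates.} Fix $x\in\bar S$ and write $s=s(x)$, $\ell=\kappa r(x)$, and $D$ for the restriction of $D_u(x)$ to $T_x\Sigma$. Take positively oriented Cartesian coordinates $y=(y',y_3)$ with origin $x$ and third axis $\vec n(x)$. We use:
$$\xi=(\ell s)^{-1}D^{1/2}y'$$
as a chart on the neighborhood $N_x$ of $x$ in $\Sigma$ where $|\xi|<1000$. Its diameter is comparable to $\ell$.

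Choose a patch of diameter $\cO(\ell)$ containing $S\cap N_{x^*}$ whenever $N_{x^*}$ meets $N_x$. In the target, take positively oriented Cartesian coordinates with origin $u(x)$, in which the mean of $\nabla_{y'}u$ over the patch has zero third row and a symmetric positive definite upper block. By (\ref{adm1}) and (\ref{adm2}), on the patch we have $u=(y',0)+z$ with:
$$|\nabla z|\leq C\kappa s,\qquad2\sym\nabla z'=-D+\cO(\kappa s^2).$$
The mean of $\nabla z'$ is symmetric. Korn's inequality in $L^3$ and Morrey's inequality therefore give $z'=-\frac12Dy'+\cO(\kappa\ell s^2)$.

By a \emph{node} we mean a pair $(y,\bar y)\in\Sigma\times\R^3$, that is, a point together with a proposed image. For $y\in N_x$ we give it the coordinates $X=(\xi,Y)\in\R^2\times\R^3$, where $Y=(Y',Y_3)$ is defined by:
\begin{equation}\label{coord}
\bar y=\Big(y'-\frac12Dy'+\ell sD^{1/2}Y',\ \ell sY_3\Big).
\end{equation}
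We have just shown that the nodes $(y,u(y))$ have $Y=\cO(\kappa)$. For any two nodes with bounded coordinates, expanding the squares gives:
\begin{equation}\label{lengths}
|\bar y_1-\bar y_2|^2-|y_1-y_2|^2=\ell^2s^2\big(q(X_1-X_2)+\cO(\tau^{2m})\big),
\end{equation}
where $q$ is the nondegenerate quadratic form:
$$q(X)=Y_3^2+2\xi\cdot Y'-|\xi|^2=|Y|^2-|Z|^2,\qquad Z=\xi-Y'.$$

If $N_{x^*}$ meets $N_x$ then, after aligning the horizontal axes, we have on bounded sets:
\begin{equation}\label{transition}
(\xi^*,Y^*)=(\xi+\mathrm{const},Y)+\cO(\kappa).
\end{equation}
For $\xi^*$ this follows from (\ref{adm2}). The two target frames differ by a rotation $\Id+\cO(\kappa s)$. Hence, by (\ref{coord}), $Y^*$ is up to $\cO(\tau^{2m})$ an affine function of $(\xi,Y)$ whose derivative in $Y$ is $\Id+\cO(\kappa)$. Both $Y$ and $Y^*$ are $\cO(\kappa)$ at the nodes $(y,u(y))$, and their $\xi$ coordinates fill a disk of radius $c$. This proves (\ref{transition}).

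\medskip

{\bf 2.} \emph{The mesh.} We select points of $\Sigma$, called sites, one at a time. Suppose that in some chart $N_x$ there is a point with $|\xi|\leq100$ having no site within distance $2$. We then add a site within distance $1$ of that point, and at distance at least $c_0$ from every circle through three earlier sites of $N_x$. Here distances and circles refer to $\xi$. By (\ref{transition}) the sites are $1/2$-separated in every chart. The number of circles to be avoided is thus bounded, and comparing areas shows that the choice is possible for an absolute constant $c_0>0$. The process terminates because $\min r>0$.

There is an absolute $c_1>0$ such that, for small $\kappa$, no four sites lie within $c_1$ of a circle of radius at most $3$, in any chart. Otherwise the first three of them would span a uniformly nondegenerate triangle, and the last would lie within $C(c_1+\kappa)<c_0$ of its circumcircle, in the chart where it was chosen.

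Consider, in any chart, the Voronoi diagram of the sites in the region $|\xi|<50$. Each of its vertices has exactly three nearest sites, at distance at most $2$, and all other sites are farther by at least $c_1$. Each edge consequently has length at least $c_1/2$. These properties are stable under perturbations of size $\cO(\kappa)$, so overlapping charts give the same combinatorial diagram. From now on we need only its part near the regions $|\xi|<20$.

\medskip

{\bf 3.} \emph{A model folding.} Work in one chart. To a site $a$ assign the node with $Z=a$ and $Y=0$. To a Voronoi vertex $o$, at distance $R$ from its three sites, assign $Z=o$ and $Y=(0,0,R)$. We denote nodes by the same letters as points.

Consider a Voronoi edge $[o_-,o_+]$ separating the sites $a,a'$. After an isometry of the plane:
$$a,a'=(\pm L,0),\qquad o_\pm=(0,L\sinh(\alpha\pm\delta)),\qquad\alpha\geq0.$$
The numbers $L,\delta$ are bounded above and away from zero, and $\alpha$ is bounded. We assign to the edge the node $p$ with:
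$$Z=\Big(0,\frac{L\sinh\alpha}{\cosh\delta}\Big),\qquad Y=\Big(0,L\tanh\delta,\frac{L\cosh\alpha}{\cosh\delta}\Big).$$
Since $Y(o_\pm)=(0,0,L\cosh(\alpha\pm\delta))$, direct substitution shows that $q$ vanishes on:
$$o_\pm-a,\quad o_\pm-a',\quad p-a,\quad p-a',\quad p-o_\pm.$$
The point $Z(p)$ lies on the edge, at distance $L\tanh\delta\cosh(\alpha\pm\delta)$ from $o_\pm$. As $\cosh(\alpha+\delta)\geq1+c$, the point $\xi(p)=Z(p)+(0,L\tanh\delta)$ also lies on the edge, at distance at least $c$ from its ends. The triangles $a\,o_\pm p$ and $a'o_\pm p$, taken over all edges, thus form a uniformly nondegenerate triangulation in the variable $\xi$. The form $q$ vanishes on the difference of any two adjacent nodes.

We claim that each vertex of this folded surface is a strict tip. Precisely, let $X_j=(\xi_j,Y_j)$ be the vectors from a given node to its neighbors. Then there are a sign and a vector $\eta\in\R^2$, $|\eta|\leq C$, with:
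\begin{equation}\label{tip}
\pm Y_{j,3}+\eta\cdot\xi_j\geq c\qquad\mbox{for all } j.
\end{equation}
At a site this holds with $\eta=0$. For the other nodes, extend $\xi_j\mapsto X_j$ to a positively homogeneous, piecewise linear map of the plane. Along any segment its derivative is $q$-null, and $q$ is convex in $Y$ for fixed $\xi$. Jensen's inequality gives $q(X_i-X_j)\leq0$. In terms of the associated bilinear form, this reads $q(X_i,X_j)\geq0$.

Moreover, for each $j$ there is $i$ with $q(X_i,X_j)\geq c$. At a node $p$, this follows from:
$$q(a-a')=-4L^2,\qquad q(o_+-o_-)=-4L^2\sinh^2\delta.$$
At a node $o$ with sites $a,a',a''$, we use $q(a-a')\leq-c$. For the neighbor $p$ lying between $a$ and $a'$ we use $q(p-a'')=|Z(p)-a|^2-|Z(p)-a''|^2\leq-c$. The last bound holds because the expression is affine in $Z(p)$, vanishes at $o$, and is at most $-c$ at the other end of the Voronoi edge.

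Now choose weights $t_i\in[c,1]$ with $\sum t_i\xi_i=0$, and write $\sum t_iX_i=(0,\bar Y)$. Then:
$$\bar Y_3Y_{j,3}+\bar Y'\cdot\xi_j=\sum_it_i\,q(X_i,X_j)\geq c.$$
Multiplying by $t_j$ and summing gives $\bar Y_3^2\geq c$, and (\ref{tip}) follows.

\medskip

{\bf 4.} \emph{A piecewise affine almost isometry.} We now choose actual nodes. Each is chosen once, in one chart, within $\cO(\kappa)$ of its model. By (\ref{transition}) it is then within $\cO(\kappa)$ of its model in every chart. The labelling of the ends $o_\pm$ of an edge is also made once. In other charts we then have $\alpha\geq-C\kappa$, which serves equally well in step 3.

For the sites, take the model nodes. Next choose each $o$ so that $q(o-a)=0$ for its three sites. Finally choose each $p$ so that $q$ vanishes on $p-a$, $p-a'$ and $p-o_\pm$. For small $\kappa$ this is possible by the implicit function theorem, since in the model the three, respectively four, vectors involved are linearly independent. For $o$ this holds because $R>0$ and the sites are not collinear. For $p$ it holds because $a,a',o_+,o_-$ affinely span the space $\{Y'=0\}$, while $Y'(p)\neq0$. All of this is uniform, as the model configurations range over a compact family. We fix $\kappa$ so small that the triangulation remains nondegenerate in each chart and (\ref{tip}) persists.

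The chosen points of $\Sigma$ span a polyhedral surface $\Sigma_0$. Let $\bar u:\Sigma_0\to\R^3$ be the piecewise affine map given by the nodes. By (\ref{lengths}), its metric defect is negligible on every triangle. From now on, $s$ and $r$ near a given triangle denote their values at any nearby point of $\bar S$; all such values are comparable.

Over a nearby tangent plane, both $\Sigma$ and $\Sigma_0$ are graphs of height $\cO(r^2)$ and slope $\cO(r)$. Their metrics therefore agree with the flat one up to $\cO(r^2)$. The normal projection is $\pi(y)=y-d(y)\vec n(\pi(y))$, where the signed distance $d$ is $\cO(r^2)$ on $\Sigma_0$ and has gradient $\cO(r)$ along $\Sigma_0$. In the graph coordinates, $\pi:\Sigma_0\to\Sigma$ thus differs from the identity by a map of size $\cO(r^3)$ with gradient $\cO(r^2)$. It is bi-Lipschitz onto a neighborhood of $\bar S$, and we use it to identify the two surfaces. This causes only negligible errors in the estimates below. By (\ref{coord}):
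\begin{equation}\label{close}
|\bar u-u|+|\nabla\bar u-\nabla u|\leq Cs\qquad\mbox{on } S.
\end{equation}

Let $\mathcal Z$ be the set of vertices of those triangles which meet $\bar S$. At $z\in\mathcal Z$ use coordinates $y'\in T_z\Sigma$ centered at $z$. Center the target frame at $\bar u(z)$, tilt it by an angle $\cO(s)$ according to (\ref{tip}), and reverse its third axis if necessary. On the star of $z$ we obtain:
\begin{equation}\label{cone}
\bar u=\big(y'+s^2\bar w(y'),\ s\bar v(y')\big),\qquad\bar v(y')\geq c|y'|,
\end{equation}
where $s$ is frozen, and $\bar v,\bar w$ are positively homogeneous and piecewise linear with bounded gradients.

\medskip

{\bf 5.} \emph{Rounding the edges.} Fix a smooth odd function $H$ with $H(t)=\mathrm{sgn}\,t$ for $|t|\geq1$ and $\int_\R(1-H^2)=0$. The functions:
$$F_1(t)=\int_{-\infty}^t(H-\mathrm{sgn}),\qquad F_2(t)=\frac12\int_{-\infty}^t(1-H^2)$$
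vanish outside $[-1,1]$. For an edge of $\Sigma_0$, let $t$ be the signed distance to it in the two adjacent triangles, and write $\partial_t\bar u=T+(\mathrm{sgn}\,t)J$. Then $|J|\leq Cs$. Up to negligible errors, $|T|^2+|J|^2=1$, and the vectors $T$, $J$ and the derivative of $\bar u$ along the edge are mutually orthogonal. With a constant width $b=\tau r$ for this edge, add to $\bar u$ the field:
\begin{equation}\label{round}
bF_1(t/b)J+bF_2(t/b)|J|^2T.
\end{equation}
The derivative along the edge is unchanged. The derivative across it becomes the smooth function $(1+\frac12(1-H^2)|J|^2)T+HJ$, whose squared length is $1$ up to a negligible error. The defect therefore remains negligible. The strips $|t|<b$ are disjoint outside neighborhoods of radius $C\tau r$ of the vertices, and we make all these corrections there.

If $t$ is measured in a nearby tangent plane instead of in $\Sigma_0$, then (\ref{round}) changes by a map of size $\cO(br^2)$ with gradient $\cO(r^2)$. So, in graph coordinates, the rounded map is the sum of a negligible map and a smooth map with second derivatives $\cO(s/b)=\cO(M/\tau)$.

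Near $z\in\mathcal Z$, freeze $b=\tau r$ and put $\zeta=y'/b$ in (\ref{cone}). The disks $|\zeta|\leq\varrho:=c/\tau$ around different vertices are disjoint and lie in their stars. For a large constant $C_0$, multiply the difference between the rounded map and $(y',0)$ by a cutoff which vanishes for $|\zeta|\leq C_0$ and equals $1$ for $|\zeta|\geq2C_0$. This defines a Lipschitz map $u_1$ near $\bar S$. On the disk, up to a negligible map:
$$u_1=b\big(\zeta+s^2w(\zeta),\ sv(\zeta)\big),$$
where $v,w$ are smooth with bounded first and second derivatives. Translating the target frame adds a constant to $v$, so by (\ref{cone}) we may assume that:
\begin{equation}\label{height}
c(1+|\zeta|)\leq v(\zeta)\leq C(1+|\zeta|).
\end{equation}
Up to a negligible error the defect of $u_1$ is $-s^2e$, where:
$$e=e(v,w)=\nabla v\otimes\nabla v+2\sym\nabla w.$$
We have $|e|+|\nabla e|\leq C$, and $e=\cO(\tau^{2m})$ for $|\zeta|\geq2C_0$.

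\medskip

{\bf 6.} \emph{Flattening the tips.} For a positive function $\chi$ and a constant $\chi_0>0$, both specified below, define:
$$\tilde v=v+\Phi(v),\qquad\tilde w=w-\chi(v)\zeta,\qquad\Phi(t)=\int_t^\infty\Big(1-(1+\chi/\chi_0)^{-1/2}\Big).$$
With $\tilde e=e(\tilde v,\tilde w)$, and with $\chi,\chi'$ evaluated at $v$, we get:
\begin{equation}\label{gain}
e-\tilde e=\frac{\chi}{\chi+\chi_0}\nabla v\otimes\nabla v+2\chi\,\Id+2\chi'\,\zeta\odot\nabla v.
\end{equation}
By (\ref{height}), the last term evaluated on a unit vector $\eta$ is bounded in modulus by $C_1v|\chi'||\partial_\eta v|$. If $v|\chi'|\leq c_2\chi$ with $c_2$ small, this is at most $\chi$. If instead $v|\chi'|\leq m\chi$ and $\chi\leq\chi_0:=2/(C_1m)^2$, it is at most:
$$\chi+\frac{(C_1m)^2}{4}\chi|\partial_\eta v|^2\leq\chi+\frac{\chi}{\chi+\chi_0}|\partial_\eta v|^2.$$
In both cases $e-\tilde e\geq\chi\,\Id$.

We accordingly choose $\chi$ smooth, nonincreasing and independent of $\tau$, as follows. On an initial interval containing the values of $v$ for $|\zeta|\leq2C_0$, it is a constant exceeding twice the bound on $|e|$. The quotient $-t\chi'(t)/\chi(t)$ is at most $c_2$ as long as $\chi>\chi_0$, never exceeds $m$, and equals $m$ for large $t$. Then $\chi(v)$ is comparable to $(1+|\zeta|)^{-m}$, and (\ref{gain}) gives, on $|\zeta|\leq\varrho$:
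\begin{equation}\label{decay}
-\tilde e\geq c(1+|\zeta|)^{-m}\Id,\qquad|e-\tilde e|+|\nabla(e-\tilde e)|\leq C(1+|\zeta|)^{-m}.
\end{equation}

Multiply the correction $b(-s^2\chi(v)\zeta,\ s\Phi(v))$ by a cutoff passing from $1$ to $0$ in $\varrho/2\leq|\zeta|\leq\varrho$, and add it to $u_1$. On this annulus, the cut off versions of $\chi(v)\zeta$ and $\Phi(v)$ have first and second derivatives $\cO(\tau^m)$. The second bound in (\ref{decay}) therefore survives. Doing this at all $z\in\mathcal Z$ yields a map $u_2$.

Define on $\bar S$:
$$\hat s(x)=s(x)\Big(1+\frac{\dist(x,\mathcal Z)}{\tau r(x)}\Big)^{-m/2}.$$
Since $\dist(x,\mathcal Z)\leq Cr(x)$, we have $c\tau^{m/2}s\leq\hat s\leq s$. In particular, negligible quantities are $\cO(\tau\hat s^2)$. Outside the disks $|\zeta|\leq\varrho/2$, the function $\hat s^2$ is comparable to $\tau^ms^2$. From (\ref{close}), step 5 and (\ref{decay}) we now obtain, a.e. in $S$:
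\begin{equation}\label{u2a}
|u_2-u|+|\nabla u_2-\nabla u|\leq Cs,\qquad(c\hat s^2-C_2\tau^ms^2)P\leq D_{u_2}\leq C\hat s^2P,
\end{equation}
and, for $|x-y|<\tau r(x)$:
\begin{equation}\label{u2b}
|\nabla u_2(x)-\nabla u_2(y)|+\frac{|D_{u_2}(x)-D_{u_2}(y)|}{\hat s(x)}\leq C\Big(\frac M\tau|x-y|+\tau\hat s(x)\Big).
\end{equation}
In (\ref{u2b}), the first term on the right accounts for the smooth parts, because $\hat s/b\leq CM/\tau$. The second accounts for the negligible parts.

\medskip

{\bf 7.} \emph{Conclusion.} Let $t_0=\Lambda C_2\tau^m$ and $\hat u=(1-t_0)u_2+t_0u$. Then:
$$D_{\hat u}=(1-t_0)D_{u_2}+t_0D_u+t_0(1-t_0)(\nabla u_2-\nabla u)^T(\nabla u_2-\nabla u).$$
As $t_0s^2\leq C\hat s^2$, (\ref{adm1}) and (\ref{u2a}) give $c\hat s^2P\leq D_{\hat u}\leq C\hat s^2P$. If $(M/\tau)|x-y|<\hat s(x)$, then both (\ref{adm2}) and (\ref{u2b}) apply. The last two terms of $D_{\hat u}$ then differ at $x$ and $y$ by at most:
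$$Ct_0s\Big(\frac M\tau|x-y|+\tau s\Big)\leq C\hat s\Big(\frac M\tau|x-y|+\tau\hat s\Big).$$
The term $t_0\nabla u$ in $\nabla\hat u$ is handled in the same way, using $t_0s\leq C\hat s$. This proves (\ref{adm2}) for the new pair. Also, $\hat s$ is a function of $s$ and $(M/\tau)\dist(\cdot,\mathcal Z)$ with bounded partial derivatives, so it is $CM/\tau$-Lipschitz.

It remains to bound the integral. For $z\in\mathcal Z$ let $x_z$ be a nearest point of $\bar S$. The sets $S\cap B(x_z,cr(x_z))$ have bounded overlap and areas comparable to $r(x_z)^2$. Since $m\gamma/2>2$:
$$\int_S\hat s^\gamma\leq C\sum_{z\in\mathcal Z}s(x_z)^\gamma\big(\tau r(x_z)\big)^2\int_{\R^2}(1+|\zeta|)^{-m\gamma/2}\,\mathrm d\zeta\leq C\tau^2\int_Ss^\gamma.$$
This completes the proof of (\ref{fold}).
\end{proof}

\section{Matching to every order: a proof of Theorem \ref{th_match}}\label{sec_match}

For a field $z$ on $S$ and small $\delta>0$, we write $z_\delta=\sum\zeta_i(z*\varphi_{i,\delta})$ for its mollification in the charts of section \ref{sec_linear}. The kernels have scale $c\delta$. In the boundary charts they are supported in a cone, chosen so that only values of $z$ in $S$ are used.

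\begin{proof}[Proof of Theorem \ref{th_match}]
If $\partial S=\emptyset$, then $V$ is trivial and we take rigid motions for $u_\e$. Let $\partial S\neq\emptyset$. By Theorem \ref{th_density} and a diagonal argument, it suffices to treat a fixed $V\in\cV\cap W^{2,p}$ and a fixed integer $N\geq1$.

\medskip

{\bf 1.} Choose the parameters in the following order:
$$\delta=\e^N,\qquad\gamma=\frac{\theta}{3N},\qquad m>\frac4\gamma,\qquad\tau=\e^{\theta/(12m)},\qquad M_k=\tau^{-m-k}.$$
Fix an integer $J\geq12mN/\theta$, so that $\tau^J\leq\delta$. Note that $\gamma,m,J$ do not depend on $\e$.

Let $u_0=\id+\e w$ and $s_0$ be given by Lemma \ref{lem_short}. By (\ref{short2}) this pair is $(C,M_0,\tau)$-admissible, and $s_0\leq\e\leq\tau^m$. For small $\e$ we may apply Lemma \ref{lem_fold} $J$ times. We obtain $(C,M_k,\tau)$-admissible pairs $(u_k,s_k)$, $k\leq J$, with $s_k$ decreasing in $k$ and:
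\begin{equation}\label{iterate}
|u_J-u_k|+|\nabla u_J-\nabla u_k|\leq Cs_k,\qquad\int_Ss_k^\gamma\leq C\tau^{2k}\e^{2+\theta}.
\end{equation}
All constants are independent of $\e$. Put $z=u_J-u_0$. As $s_k\leq\e$, it follows that:
\begin{equation}\label{zsize}
\|D_{u_J}\|_{L^2}=o(\e\delta),\qquad\|z\|_{W^{1,\infty}}\leq C\e,\qquad\|z\|_{W^{1,2}}=o(\e).
\end{equation}

\medskip

{\bf 2.} We claim that for a.e. $x,y\in S$ with $|x-y|<\delta$:
\begin{equation}\label{pairs}
|\nabla z(x)-\nabla z(y)|^2\leq C\big(\Psi(x)+\Psi(y)\big),
\end{equation}
where:
$$\Psi=\delta^{2-\gamma}\tau^{-2m}\sum_{k<J}M_k^2s_k^\gamma+\e^2\delta^2g_w^2\mathbf 1_{\{s_0>\delta\}}.$$
If $s_0\leq M_0\delta$ at both points, then at each of them $|\nabla z|^2\leq Cs_0^2\leq C(M_0\delta)^{2-\gamma}s_0^\gamma$, and (\ref{pairs}) holds.

Otherwise we may assume that $s_0(x)>M_0\delta$. Let $k$ be the last index with $s_k(x)>M_k\delta$. Then $k<J$, since $M_J\delta\geq1$. Admissibility gives $s_k(y)\leq Cs_k(x)$ and $|\nabla u_k(x)-\nabla u_k(y)|\leq Cs_k(x)$. By (\ref{iterate}) the latter bound also holds for $\nabla u_J$. On the other hand, (\ref{maximal}) yields:
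$$|\nabla u_0(x)-\nabla u_0(y)|\leq C\delta+\e\delta g_w(x)\leq Cs_k(x)+\e\delta g_w(x).$$
Finally, by (\ref{fold}) and the choice of $k$, we have $s_k(x)\leq C\tau^{-m/2}M_{k+1}\delta\leq C\tau^{-m}M_k\delta$. Hence $s_k(x)^2\leq C\delta^{2-\gamma}\tau^{-2m}M_k^2s_k(x)^\gamma$, and (\ref{pairs}) is proved.

\medskip

{\bf 3.} Our parameters satisfy $\delta^{-\gamma}=\tau^{-4m}=\e^{-\theta/3}$. In particular $|\{s_0>\delta\}|\leq C\delta^{-\gamma}\e^{2+\theta}\to0$. By (\ref{iterate}) and H\"older's inequality:
$$\int_S\Psi\leq C\e^2\delta^2\Big(\e^{\theta/3}+|\{s_0>\delta\}|^{1-2/p}\Big)=o(\e^2\delta^2).$$
The usual estimates for convolutions, together with (\ref{zsize}) and (\ref{pairs}), now give $\|z_\delta\|_{W^{1,\infty}}\leq C\e$ and:
$$\|z_\delta-z\|_{W^{1,2}}+\delta\|z_\delta\|_{W^{2,2}}\leq C\big(\|\Psi\|_{L^1}^{1/2}+\delta\|z\|_{W^{1,2}}\big)=o(\e\delta).$$
Set $V_\e=w+z_\delta/\e$. This family is bounded in $W^{1,\infty}$ and converges to $V$ in $W^{2,2}$. Since $u_\e=u_J+(z_\delta-z)$, we conclude that:
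$$\|D_{u_\e}\|_{L^2}\leq\|D_{u_J}\|_{L^2}+C\|\nabla z_\delta-\nabla z\|_{L^2}=o(\e^{N+1}).$$
The theorem follows.
\end{proof}

\section{The recovery sequence: a proof of Theorem \ref{th_limsup}}\label{sec_recovery}

We use the ansatz of \cite{FJMM,LMP}, with a mollified normal.

\begin{proof}[Proof of Theorem \ref{th_limsup}]
{\bf 1.} Let $\e=\sqrt{e^h}/h$, and take $u_\e=\id+\e V_\e$ from Theorem \ref{th_match}. Since $\e\leq Ch^{\beta/2-1}$ and $\beta>2$:
\begin{equation}\label{smalldefect}
\|D_{u_\e}\|_{L^2}=o(\e h).
\end{equation}
The unit normal of $u_\e$ is $\vec n_\e=\nu(\vec n,\e\nabla V_\e)$, where $\nu(n,F)=\cof(\Id+F)n/|\cof(\Id+F)n|$ is smooth for small $F$. Write $\vec n_\e=\vec n+\e b_\e$. We have $\e\nabla V_\e\to0$ uniformly and $\nabla V_\e\to\nabla V$ in $W^{1,2}$. The chain rule therefore shows that $\e b_\e\to0$ uniformly and that $b_\e\to-(\nabla V)^T\vec n=A\vec n$ in $W^{1,2}$.

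Let $b^h$ be the mollification of $b_\e$ at scale $h\sqrt\e$. Then $b^h\to A\vec n$ in $W^{1,2}$, and:
$$\|b^h-b_\e\|_{L^2}=o(h),\qquad\e\|b^h\|_{L^\infty}+\e h\|\nabla b^h\|_{L^\infty}\to0.$$
The form $\mathcal Q_3$ depends only on the symmetric part of its argument, and is positive definite on symmetric matrices. Hence there is $d\in L^2(S,\R^3)$ such that the field:
$$G=\nabla(A\vec n)-A\Pi+d\otimes\vec n$$
satisfies $\mathcal Q_3(G)=\mathcal Q_2(x,G_{tan})$ a.e. Choose Lipschitz fields $d^h\to d$ in $L^2$ with $h\|d^h\|_{W^{1,\infty}}\to0$, and define:
$$u^h(x+t\vec n)=u_\e+t(\vec n+\e b^h)+\frac{t^2}2\e d^h.$$
Assertion (i) is immediate. So is (ii), because $V^h=V_\e+\frac{h^2}{24}d^h$.

\medskip

{\bf 2.} The matrix field $F_\e=\nabla u_\e+\vec n_\e\otimes\vec n$ converges uniformly to $\Id$, and $F_\e^TF_\e=\Id-D_{u_\e}$. Differentiating $u^h$ gives:
\begin{align*}
(\nabla u^h-F_\e)\vec n&=\e(b^h-b_\e)+t\e d^h,\\
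(\nabla u^h-F_\e)(P+t\Pi)&=t\e(\nabla b^h-\nabla V_\e\,\Pi)+\frac{t^2}2\e\nabla d^h.
\end{align*}
Thus $\nabla u^h\to\Id$ uniformly. Put $K^h=\frac12((\nabla u^h)^T\nabla u^h-\Id)$. By step 1 and (\ref{smalldefect}):
$$\frac1{\e h}K^h(x+ht\vec n)\to t\sym G(x)\qquad\mbox{in } L^2\big(S\times(-1/2,1/2)\big).$$
Frame indifference and Taylor's formula give $W(\nabla u^h)=\frac12\mathcal Q_3(K^h)+o(1)|K^h|^2$, uniformly on $S^h$. Since $\det(\Id+ht\Pi)\to1$ uniformly, we obtain:
$$\lim_{h\to0}\frac1{e^h}E^h(u^h)=\frac12\int_S\int_{-1/2}^{1/2}t^2\mathcal Q_3(G)\,\mathrm dt\,\mathrm dx=I(V),$$
which is (iii).
\end{proof}

\section{A rigid elliptic cap: a proof of Theorem \ref{th_rigid}}\label{sec_rigid}

We use a theorem of Hornung and Vel\v ci\'c \cite[Theorem 2.1]{HV}, which builds on work of \v Sver\'ak: a $W^{2,2}$ isometric immersion into $\R^3$ of a smooth metric of positive curvature, on an open planar set, is smooth.

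\begin{proof}[Proof of Theorem \ref{th_rigid}]
{\bf 1.} Let $O$ be the unit disk, $L=16^6$, and let $\mathcal U$ be the set of symmetric $2\times2$ matrices with eigenvalues in $(1/4,4L)$. Let $\mathcal X_0$ be the set of $f\in\mathcal C^\infty(\bar O)$ with $\nabla^2f\in\mathcal U$ on $\bar O$, and let $\mathcal X$ be its closure in $\mathcal C^1(\bar O)$. The graph of any $f\in\mathcal X$ satisfies (\ref{S}) and (\ref{ell}). Its space $\cV$ has infinite dimension, because step 1 of the proof of Theorem \ref{th_linear} solves $\mathcal LV_3=0$ with arbitrary smooth boundary values.

For $f\in\mathcal X$ let $\mathcal E_f$ be the set of maps $y\mapsto Q(y,f(y))+c$, with $Q$ orthogonal and $c\in\R^3$. Let $\mathcal I_j(f)$ consist of all $u:O\to\R^3$ with:
$$(\nabla u)^T\nabla u=\Id+\nabla f\otimes\nabla f,\qquad\|u\|_{W^{2,2}}\leq j,\qquad\dist_{L^2}(u,\mathcal E_f)\geq1/j.$$
If $f_n\to f$ in $\mathcal X$ and $u_n\in\mathcal I_j(f_n)$, then a subsequence converges weakly to an element of $\mathcal I_j(f)$. The set $\{f;\ \mathcal I_j(f)\neq\emptyset\}$ is therefore closed. By Baire's theorem, (i) follows if this set has empty interior for each $j$. Suppose, to the contrary, that for some $j$ it contains an open ball $\mathcal B$ of $\mathcal X$.

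For $f\in\mathcal B\cap\mathcal X_0$ and $u\in\mathcal I_j(f)$, the symmetric matrix field $G_u=(\partial_1u\times\partial_2u)\cdot\nabla^2u$ is smooth in $O$. The equations of Gauss and Codazzi give:
\begin{equation}\label{GC}
\det G_u=\det\nabla^2f,\qquad|\mathrm{curl}\,G_u|\leq C|G_u|,\qquad\int_O|G_u|^2\leq C_*,
\end{equation}
with constants independent of $f$ and $u$. Replacing $u$ by $-u$ if necessary, we always take $G_u$ positive definite. By Bonnet's theorem, $G_u\not\equiv\nabla^2f$.

\medskip

{\bf 2.} Let $\mathcal S=\{(y,F,G);\ y\in O,\ F\in\mathcal U,\ G>0,\ \det G=\det F\}$. For a unit vector $\eta$ and a number $\sigma$ with $F+\sigma\eta\otimes\eta\in\mathcal U$, the \emph{step}:
\begin{equation}\label{step}
(y,F,G)\mapsto\Big(y,\ F+\sigma\eta\otimes\eta,\ G+\sigma\frac{F\eta^\perp\cdot\eta^\perp}{G\eta^\perp\cdot\eta^\perp}\,\eta\otimes\eta\Big)
\end{equation}
stays in $\mathcal S$. It is undone by the step with $-\sigma$, and it preserves the relation $F=G$. Hence it also preserves $F\neq G$.

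A \emph{lamination} consists of $\eta$ and a smooth amplitude $\sigma(y,F,t)$, compactly supported in $(y,F)\in O\times\mathcal U$, with $F+\sigma\eta\otimes\eta\in\mathcal U$. We require $\sigma$ to be $1$-periodic in $t$ with mean zero, and to vanish for $0\leq t\leq1/2$. For a continuous $\phi:\mathcal S\to[0,\infty)$, let $\mathcal A\phi$ be the average over $t\in[0,1]$ of the composition of $\phi$ with (\ref{step}). The operator $\mathcal A$ is linear and monotone. With $\phi_0=|G|^2$, we have:
\begin{equation}\label{monotone}
\mathcal A\phi\geq\phi/2,\qquad\mathcal A\phi_0\geq\phi_0.
\end{equation}

Call $\phi$ \emph{controlled} if for each $f\in\mathcal B\cap\mathcal X_0$ there is $u\in\mathcal I_j(f)$ with $\int_O\phi(y,\nabla^2f,G_u)\leq C_*$. By (\ref{GC}), $\phi_0$ is controlled. We claim that $\mathcal A\phi$ is controlled whenever $\phi$ is.

Given $f$, let $\hat\sigma$ be the periodic solution of $\partial_t^2\hat\sigma=\sigma$ with mean zero, and put:
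$$f_n(y)=f(y)+n^{-2}\hat\sigma(y,\nabla^2f(y),ny\cdot\eta).$$
For large $n$ we have $f_n\in\mathcal B\cap\mathcal X_0$. Take $u_n\in\mathcal I_j(f_n)$ satisfying the bound for $\phi$. Along a subsequence, $u_n\rightharpoonup u\in\mathcal I_j(f)$ and $G_{u_n}\rightharpoonup G_u$ in $L^2$, so $G_u>0$. Let $(y,F_n,G_n)$ be the image of $(y,\nabla^2f,G_u)$ under (\ref{step}), with amplitude $\sigma(y,\nabla^2f,ny\cdot\eta)$. Then $\nabla^2f_n=F_n+\cO(1/n)$.

The difference $G_{u_n}-G_n$ tends weakly to zero, and its curl is bounded in $L^2_{loc}$. By the div-curl lemma, $\det(G_{u_n}-G_n)\to0$ in distributions. The positive matrices $N_n=G_n^{-1/2}G_{u_n}G_n^{-1/2}$ satisfy $\det N_n=1+\cO(1/n)$, and:
$$\det(G_{u_n}-G_n)=\det G_n\,(1+\det N_n-\tr N_n).$$
Hence the nonnegative functions $\tr N_n-2\sqrt{\det N_n}$ tend to zero in $L^1_{loc}$. It follows that:
\begin{equation}\label{measure}
G_{u_n}-G_n\to0\qquad\mbox{locally in measure}.
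\end{equation}
Over a compact subset of $O$, the triples $(y,F_n,G_n)$ stay in a compact subset of $\mathcal S$. Periodic averaging and (\ref{measure}) therefore give:
$$\int_O\mathcal A\phi(y,\nabla^2f,G_u)\leq\liminf_{n\to\infty}\int_O\phi(y,\nabla^2f_n,G_{u_n})\leq C_*,$$
as claimed.

\medskip

{\bf 3.} We show that each point of $\mathcal S$ with $F\neq G$ has a neighborhood $\mathcal N$ with the following property. For every $R$ there is a finite product $\mathcal W$ of operators $\mathcal A$ such that $\mathcal W\phi_0\geq R$ on $\mathcal N$.

Consider a step whose amplitude $\sigma(F)$ is smooth near $F_0$. Suppose that $F_0-\nu\sigma(F_0)\eta\otimes\eta\in\mathcal U$, where $0<\nu\leq1$; this always holds for small $\nu$. Multiply $\sigma(F)$ by a cutoff and by a profile in $t$ which has values in $[-\nu,1]$ and equals $1$ on a set of measure $\nu/8$. We obtain a lamination that performs the given step, near $(y_0,F_0)$, with weight at least $\nu/8$. For a chain of steps, $\mathcal W\phi_0$ is at least the product of the weights times the final value of $|G|^2$.

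Start from the given point. Two steps along the eigenvectors of $F$ lead to $F=\Id$. There $G\neq\Id$ and $\det G=1$, so $T=\tr G>2$. In an eigenbasis of $G$, add to $F$ the matrices $\sigma e_1\otimes e_1$ and $\sigma e_2\otimes e_2$, and then subtract $\frac\sigma2(e_1\pm e_2)\otimes(e_1\pm e_2)$. This loop returns to $F=\Id$. By (\ref{step}) it changes $T$ by:
$$\sigma(T-4/T)+\cO(\sigma^2),$$
uniformly for bounded $T$. Finitely many such loops thus make $T$ as large as we please.

For nearby starting points the same steps end near $F=\Id$. Three further steps, with amplitudes depending smoothly on $F$, then lead exactly to $F=\Id$: we remove $F_{12}$ using $\eta=(e_1+e_2)/\sqrt2$, and adjust $F_{11}$ and $F_{22}$. Consequently, for any fixed $\lambda_0$, a whole neighborhood $\mathcal N$ is carried, with a positive weight and in a suitable orthonormal basis, into the set:
\begin{equation}\label{cusp}
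F=\Id,\qquad G_{11}>\lambda_0,\qquad|G_{12}|<1/2.
\end{equation}

Now consider the loop which changes $F=\Id$ successively by:
$$(L-1)e_1\otimes e_1,\qquad e_2\otimes e_2,\qquad-\tfrac12v_+\otimes v_+,\qquad-\tfrac12v_-\otimes v_-,$$
where $v_\pm=(\sqrt{L-1},\pm1)$. We may take $\nu=1/(2L)$ in the first step and $\nu=1/2$ in the others, so the loop has weight at least $16^{-4}/L$. Suppose that $|G_{12}|\leq1$. The first step keeps $G_{12}$ and multiplies $G_{11}$ by $1+(L-1)/(1+G_{12}^2)\geq L/2$. In the other three steps $\eta^\perp\cdot e_1\neq0$, so for large $G_{11}$ they change $G$ only by $\cO(1/G_{11})$.

If $\lambda_0$ is a large enough absolute constant, the loop can therefore be repeated indefinitely from (\ref{cusp}). Each repetition multiplies $G_{11}$ by at least $L/4$, and the changes of $G_{12}$ add up to less than $1/2$. Since $(16^{-4}/L)(L/4)^2=16$, after $k$ repetitions we have $\mathcal W\phi_0\geq c\,16^k$ on $\mathcal N$, with $c$ independent of $k$.

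\medskip

{\bf 4.} Cover $\{F\neq G\}$ by countably many such neighborhoods, and list them as $\mathcal N_1,\mathcal N_2,\dots$ so that each occurs infinitely often. By step 3 and the first inequality in (\ref{monotone}), we can choose products $\mathcal W_i$ inductively so that:
$$\phi_i:=\mathcal W_1\cdots\mathcal W_i\phi_0\geq i\qquad\mbox{on }\mathcal N_i.$$
By the second inequality in (\ref{monotone}) the sequence $\phi_i$ is nondecreasing. It thus tends to infinity wherever $F\neq G$. By step 2, each $\phi_i$ is controlled.

Fix $f\in\mathcal B\cap\mathcal X_0$ and take $u_i\in\mathcal I_j(f)$ satisfying the bound for $\phi_i$. A subsequence converges weakly to some $u\in\mathcal I_j(f)$. The proof of (\ref{measure}), with $\sigma=0$, shows that $G_{u_i}\to G_u$ locally in measure. By monotonicity and Fatou's lemma, $\int_O\phi_k(y,\nabla^2f,G_u)\leq C_*$ for every $k$. Hence $G_u=\nabla^2f$ a.e., which contradicts step 1. This proves (i).

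\medskip

{\bf 5.} Let $S$ be as in (i), and let $\mathcal E\subset L^2(S,\R^3)$ be the manifold of restrictions of isometries of $\R^3$. We use the approximation lemma of \cite[Appendix A]{LMP1}. If $E^h(u)\leq c_0h^2$, with $c_0$ small, it provides $R\in W^{1,2}(S,SO(3))$ with:
$$\|\nabla u-R\circ\pi\|_{L^2(S^h)}^2\leq Ch^3,\qquad\|\nabla R\|_{L^2(S)}\leq C.$$
The mean $\bar u$ of $u$ across the thickness then satisfies $\|\nabla\bar u-RP\|_{L^2}\leq Ch$. As $h\to0$, such means converge, up to translations and subsequences, to $W^{2,2}$ isometric immersions of $S$. By (i):
$$\mu(h):=\sup\big\{\dist_{L^2}(\bar u,\mathcal E);\ E^h(u)\leq c_0h^2\big\}\to0.$$
Put $\e=(\mu(h)+h)^{1/2}$ and $e^h=\e^2h^2$. If $E^h(u^h)\leq Ce^h$ and $V^h\to V$ in $L^2$, then $\bar u^h=\id+\e V^h$ lies within $\e^2$ of $\mathcal E$ for small $h$. Therefore $V$ is tangent to $\mathcal E$ at $\id$, that is, $V$ is trivial. This proves (ii).
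\end{proof}

\end{document}
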